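# A short proof of Groeneboom's limit theorem for the smoothed likelihood ratio test with current status data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groeneboom proved that the smoothed likelihood ratio statistic for comparing two samples of current status data is asymptotically normal under the null hypothesis. We give a short proof whose probabilistic tools are Bernstein's inequality and Lyapunov's central limit theorem. One argument covers his three bandwidth regimes and the boundary case he left open. With small changes it also proves his bootstrap theorem.

## 1. The theorem

### Setting

Let $S_1=\{1,\dots,m\}$ and $S_2=\{m+1,\dots,N\}$ index two samples, where $m/N$ has a limit in $(0,1)$, and put $S_0=S_1\cup S_2$. We observe independent pairs $(T_i,\Delta_i)$. For $i\in S_j$, $j=1,2$, the time $T_i$ has density $g_j$, and $\Delta_i$ indicates whether a hidden variable, independent of $T_i$, is at most $T_i$. Under the null hypothesis all hidden variables have the same distribution function $F$. Thus, given the *design* $T=(T_1,\dots,T_N)$, the $\Delta_i$ are independent Bernoulli$(F(T_i))$ variables.

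Fix $0<a<b<M$, a kernel $K$ and a bandwidth $h=h_N$. For $j=0,1,2$ and $t\in[0,M]$ put
$$
u_j(t)=\frac1{Nh}\sum_{i\in S_j}K\Big(\frac{T_i-t}h\Big),\qquad
v_j(t)=\frac1{Nh}\sum_{i\in S_j}\Delta_iK\Big(\frac{T_i-t}h\Big).
$$
For $t$ within $h$ of $0$ or $M$, a boundary kernel replaces $K$. We use only that the boundary kernels are uniformly bounded and vanish outside $[-1,1]$.

The maximum smoothed likelihood estimator (MSLE) $\tilde F_j(t)$ is the slope, at abscissa $\int_0^tu_j$, of the greatest convex minorant of the *diagram*
$$
\Big\{\Big(\int_0^su_j,\ \int_0^sv_j\Big):0\le s\le M\Big\}.
$$
The test statistic of Groeneboom [G] is
$$
V_N=2\sum_{j=1}^2\int_a^b\Big\{v_j\log\frac{\tilde F_j}{\tilde F_0}+(u_j-v_j)\log\frac{1-\tilde F_j}{1-\tilde F_0}\Big\}\,dt .
$$

We assume the following.

- **(A1)** $F,g_1,g_2$ are $C^2$ near $[a,b]$. On $[a,b]$ the functions $F$, $1-F$, $f=F'$, $g_1$ and $g_2$ are positive.
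- **(A2)** $K$ is a symmetric Lipschitz probability density that vanishes outside $[-1,1]$, and $K'$ has bounded variation.
- **(A3)** $Nh^3/\log N\to\infty$ and $Nh^5=O(1)$.

The kernel enters the result through
$$
\rho(y)=\int K(x)K(x-y)\,dx,\qquad \sigma_K^2=2\int\rho^2,\qquad \kappa=\int x^2K(x)\,dx .
$$
Put $\gamma_j=|S_j|g_j/N$ for $j=1,2$, and $\gamma_0=\gamma_1+\gamma_2$. Define
$$
W=\frac{\gamma_1\gamma_2}{\gamma_0F(1-F)},\qquad
\beta=\sqrt{Nh^5W}\,\kappa f\Big(\frac{g_1'}{g_1}-\frac{g_2'}{g_2}\Big),\qquad
\lambda_N=\int_a^b\beta^2=O(Nh^5).
$$

**Theorem 1.** *Assume (A1)–(A3). Almost surely, the conditional law given $T$ of*
$$
Z_N=\frac{NhV_N-(b-a)\rho(0)-\lambda_N}{\sqrt{h\,\{(b-a)\sigma_K^2+4\lambda_N\}}}
$$
*converges to $N(0,1)$. Hence this also holds in probability, and unconditionally.*

### Previously known results

Note that $\rho(0)=\int K^2$, and that $\lambda_N/(Nh)$ is exactly the bias term in [G, Theorem 2.2]. For $h\asymp N^{-\alpha}$, Theorem 1 therefore contains the three limit theorems of [G], which assert convergence of the conditional law in probability.

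| Case | Behaviour of $\lambda_N$ | Result in [G] |
|---|---|---|
| $2/9<\alpha<1/3$ | $\lambda_N=o(\sqrt h)$ | Theorem 2.1 |
| $1/5<\alpha\le2/9$ | $\lambda_N\to0$ | Theorem 2.2 |
| $1/5\le\alpha<1/3$, $g_1=g_2$ | $\lambda_N=0$ | Theorem 2.3 |
| $\alpha=1/5$, $g_1\ne g_2$ | $\lambda_N=O(1)$ | left open in Remark 2.3 |

Positivity of $f$ and smoothness of $K$ are implicit in [G]. That paper takes $[0,M]$ to be the support of $f$ and $K$ to be of "polynomial type". Its proof starts from a result of Groeneboom, Jongbloed and Witte [GJW, Corollary 3.4], which assumes that $K\in C^2$ and that $f$ and the design density stay away from zero on all of $[0,M]$. Our conditions ask for less, and (A2) allows continuous piecewise polynomial kernels. Section 4 shows that the theorem is false if positivity of $f$ is omitted.

The proof in [G] is the only one I know. It has four parts:

1. It cites [GJW] to replace the MSLEs by ratios of kernel estimators.
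2. It obtains uniform rates from Talagrand's inequality for VC classes.
3. It expands $V_N$ into two diagonal sums, three off-diagonal double sums, a bias term and a cross term, and estimates these separately.
4. It applies a martingale central limit theorem, in the manner of Hall [H]. This needs the limit of the random conditional variances and a conditional Lindeberg condition. The computations for the latter are called tedious and are omitted.

### What is new

The main contribution is a simpler proof, based on two observations.

First, under (A3) the random error of a kernel average is $o(h)$, while the theorem tolerates relative errors $o(\sqrt h)$. One elementary bound on counts in intervals therefore gives every approximation we need. This includes the removal of the convex minorant, which we prove directly.

Second, given the design, $NhV_N$ is essentially $\int X^2$ for a process $X$ that is independent at distances $2h$ or more. We cut the integral into independent pieces, so no double sums or martingales are needed.

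The proof of Theorem 1 uses no result from [G] or [GJW]. The last case of the table and the almost sure convergence are by-products.

Several ingredients are classical. Lemma 2 is an oscillation bound of the kind studied by Stute [S]. Step 1 follows the strategy of [GJW]: prove local monotonicity, then control the rest of the diagram. Blocking goes back to Bernstein. It has been applied to integrals of kernel estimators after Poissonization [BM, GMZ, LSW], and to errors of smooth isotonic estimators after a Brownian approximation [LM]. Here conditioning on the design gives exact independence, so neither device is required.

## 2. Proof of Theorem 1

We use Bernstein's inequality in the following form. If the $\zeta_i$ are independent and centred, $|\zeta_i|\le1$ and $\sum\operatorname{Var}\zeta_i\le\sigma^2$, then for $x>0$
$$
P\Big(\Big|\sum\zeta_i\Big|>\sqrt{2\sigma^2x}+x\Big)\le2e^{-x}.
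$$

### Counts in intervals

**Lemma 2.** *Let $\mu=N^{-1}\sum\xi_i\delta_{\tau_i}$, where the sum is over at most $N$ independent pairs $(\xi_i,\tau_i)\in\{0,1\}\times\mathbb R$. Suppose that $\nu=E\mu$ has no atom larger than $1/N$. With probability $1-O(N^{-2})$, every interval $J$ satisfies*
$$
|\mu(J)-\nu(J)|\le C\Big(\sqrt{\frac{\nu(J)\log N}N}+\frac{\log N}N\Big),\tag{1}
$$
*where $C$ is an absolute constant.*

*Proof.* The quantiles of $\nu$ at multiples of $1/N$, and the open intervals they determine, split the line into $O(N)$ cells of mass at most $1/N$. Apply Bernstein's inequality with $x=4\log N$ to the $O(N^2)$ unions of consecutive cells. Any interval lies between two such unions whose $\nu$-masses differ by at most $2/N$. ∎

Apply the lemma to $\mathbb G_j=N^{-1}\sum_{S_j}\delta_{T_i}$ and $\mathbb H_j=N^{-1}\sum_{S_j}\Delta_i\delta_{T_i}$, for $j=0,1,2$. Their means have densities $\gamma_j$ and $F\gamma_j$. Let $\Omega_N$ be the event that (1) holds for all six measures. Since $\sum_NP(\Omega_N^c)<\infty$, almost surely $\Omega_N$ occurs for all large $N$ and $P(\Omega_N\mid T)\to1$.

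**From now on we condition on the design.** We may assume that the $\mathbb G_j$ satisfy (1) and that $P(\Omega_N)\to1$.

Choose $I=[a_0,b_0]\subset(0,M)$, with $a_0<a<b<b_0$, on which (A1) still holds. All estimates are for large $N$ and are uniform in the time variables. By (A3),
$$
r:=\sqrt{\log N/(Nh)}=o(h).
$$
For $t\in I$ and $J\subset[t-h,t+h]$, the right side of (1) is $O(hr)$. Integration by parts therefore gives
$$
\frac1{Nh}\sum_{i\in S_j}\varphi\Big(\frac{T_i-t}h\Big)=\int\varphi(x)\gamma_j(t+hx)\,dx+O(r),\tag{2}
$$
uniformly over functions $\varphi$ that vanish outside $[-1,1]$ and have total variation $O(1)$. We also have
$$
\int_0^su_j=\mathbb G_j([0,s])+o(1)=\int_0^s\gamma_j+o(1),\qquad 0\le s\le M.\tag{3}
$$
Indeed, a point $T_i$ farther than $2h$ from $0$, $s$ and $M$ contributes equally to $\int_0^su_j$ and $\mathbb G_j([0,s])$. By (1) there are $o(N)$ other points, and each contributes $O(1/N)$.

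On $\Omega_N$ the same arguments give the *weighted versions* of (2) and (3), in which the $i$th summand is multiplied by $\Delta_i$ and $\gamma_j$ is replaced by $F\gamma_j$.

### Step 1. The MSLEs are ratios

Put $p_j=v_j/u_j$. We show that, on $\Omega_N$, $\tilde F_j=p_j$ throughout $(a,b)$. Drop the index $j$.

Taking $\varphi=K$ and $\varphi=K'$ in (2) gives, on $I$,
$$
u=\gamma+O(h),\qquad u'(t)=\int K(x)\gamma'(t+hx)\,dx+O(r/h)=\gamma'(t)+O(h+r/h).
$$
Derivatives of Lipschitz functions are understood almost everywhere. The same estimates hold for $v$, with $F\gamma$ in place of $\gamma$. Hence
$$
p=F+O(h),\qquad p'=f+O(h+r/h)>0\qquad\text{on }I.\tag{4}
$$

Fix $t\in[a,b]$. The height of the diagram at parameter $s$ above its tangent at parameter $t$ is
$$
L(s)=\int_t^s\big(v-p(t)u\big).
$$
For $s\in I$ this equals $\int_t^s(p-p(t))u$, which is nonnegative because $p$ increases. For $s\notin I$, (3), (4) and the monotonicity of $F$ give
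$$
L(s)=\int_t^s\big(F-F(t)\big)\gamma+o(1)\ \ge\ \min\Big\{\int_{a_0}^a(F(a)-F)\gamma,\ \int_b^{b_0}(F-F(b))\gamma\Big\}+o(1)>0 .
$$
So each of these tangents lies below the whole diagram. The diagram therefore agrees with its convex minorant over $[a,b]$, and the slope there is $p$.

### Step 2. Reduction to a square

By Step 1, the $j$th integrand of $V_N$ is $u_j\,\mathrm{KL}(p_j,p_0)$, where
$$
\mathrm{KL}(x,y)=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}=\frac{(x-y)^2}{2z(1-z)}
$$
for some $z$ between $x$ and $y$, by Taylor's theorem in $x$. In our case $z=F+O(h)$, by (4). Since $p_0$ is the average of $p_1,p_2$ with weights $u_1,u_2$,
$$
\sum_{j=1}^2u_j(p_j-p_0)^2=\frac{u_1u_2}{u_0}(p_1-p_2)^2 .
$$
Thus, on $\Omega_N$,
$$
NhV_N=(1+O(h))\int_a^bX^2,\qquad\text{where }X=\sqrt{NhW}\,(p_1-p_2).\tag{5}
$$

### Step 3. Covariance and mean of $X$

The process $X$ is defined whether or not $\Omega_N$ occurs, and it is linear in the responses:
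$$
X(t)=\sum_ic_i(t)\Delta_i,\qquad c_i(t)=\frac{(-1)^{j-1}}{u_j(t)}\sqrt{\frac{W(t)}{Nh}}\;K\Big(\frac{T_i-t}h\Big)\quad(i\in S_j,\ j=1,2).
$$
The coefficients are nonrandom and of size $O((Nh)^{-1/2})$. They vanish unless $|T_i-t|<h$, so $O(Nh)$ of them are nonzero. In particular, *the restrictions of $X$ to sets at mutual distance at least $2h$ are independent.*

Let $s,t\in[a,b]$, with $s=t+hy$ and $|y|\le2$. The covariance of $X(s)$ and $X(t)$ is $\sum_ic_i(s)c_i(t)F(T_i)(1-F(T_i))$, a sum of nonnegative terms. At the cost of a factor $1+O(h)$, replace $u_j$ by $\gamma_j$ and evaluate $W,F,\gamma_j$ at $t$. Then (2), with $\varphi(x)=K(x)K(x-y)$, gives
$$
\operatorname{Cov}(X(s),X(t))=WF(1-F)\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big)\rho(y)+O(h)=\rho(y)+O(h).\tag{6}
$$

For the mean, apply (2) to
$$
\varphi_t(x)=K(x)\,\frac{F(t+hx)-F(t)}h=f(t)xK(x)+O(h),
$$
and expand $\gamma_j(t+hx)=\gamma_j(t)+hx\gamma_j'(t)+O(h^2)$. At the point $t$ we obtain
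$$
u_j\,\frac{Ep_j-F}h=\gamma_j\int\varphi_t+h\kappa f\gamma_j'+O(h^2+r).
$$
The right side is $O(h)$, because $K$ is symmetric. Dividing by $u_j=\gamma_j+O(h)$ therefore gives
$$
\frac{Ep_j-F}h=\int\varphi_t+h\kappa f\,\frac{g_j'}{g_j}+O(h^2+r).\tag{7}
$$
The term $\int\varphi_t$ is the same for both samples and cancels in $Ep_1-Ep_2$. Hence
$$
EX=\beta+O\big(\sqrt{Nh}\,(h^3+hr)\big)=\beta+O\big(h\sqrt{\log N}\big).\tag{8}
$$

### Step 4. Independent blocks

Let $Q=\int_a^bX^2$. The functions $\beta$ are bounded and Lipschitz, uniformly in $N$, and the errors in (6) and (8) are $o(\sqrt h)$. So
$$
EQ=(b-a)\rho(0)+\lambda_N+o(\sqrt h).\tag{9}
$$

Write $R=\operatorname{Cov}(X(s),X(t))$. For linear forms in independent variables,
$$
\operatorname{Cov}\big(X(s)^2,X(t)^2\big)=2R^2+4R\,EX(s)\,EX(t)+\text{terms in third and fourth cumulants}.
$$
Each such cumulant is a sum of $O(Nh)$ products of three or four coefficients $c_i$ with a bounded factor, and the means are bounded. So these terms are $O((Nh)^{-1/2})$. With $s=t+hy$, we get
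$$
\operatorname{Cov}\big(X(s)^2,X(t)^2\big)=2\rho(y)^2+4\beta(t)^2\rho(y)+o(1)\qquad(|y|\le2).
$$
For $|y|>2$ the covariance is zero. Integrating, and using $\int\rho=1$, we find
$$
\operatorname{Var}Q=h\{(b-a)\sigma_K^2+4\lambda_N+o(1)\},\qquad
\operatorname{Var}\int_AX^2=O(h|A|),\tag{10}
$$
uniformly over measurable $A\subset[a,b]$, where $|A|$ is Lebesgue measure.

Cut $[a,b]$ into $k=\lceil h^{-3/4}\rceil$ equal intervals, and remove a piece of length $2h$ from the right end of each. The removed set has measure $2hk\to0$. By (10), its contribution to $Q-EQ$ is $o_P(\sqrt h)$.

The integrals $Y_1,\dots,Y_k$ of $X^2$ over the remaining intervals are independent, and (10) gives $\operatorname{Var}\sum Y_l\sim\operatorname{Var}Q\asymp h$. Since $X(t)$ has bounded mean, variance and coefficients, Bernstein's inequality gives $EX(t)^8=O(1)$. Jensen's inequality then gives $EY_l^4=O(k^{-4})$. Therefore
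$$
h^{-2}\sum_{l=1}^kE(Y_l-EY_l)^4=O(h^{-2}k^{-3})=O(h^{1/4})\to0 .
$$
This is Lyapunov's condition, so $(Q-EQ)/\sqrt{\operatorname{Var}Q}$ converges in law to $N(0,1)$.

Finally, $Q=O_P(1)$ and $P(\Omega_N)\to1$, so (5) gives $NhV_N-Q=o_P(\sqrt h)$. Together with (9) and (10), this proves Theorem 1. ∎

## 3. The bootstrap

Let $q$ be the pooled MSLE computed with a pilot bandwidth $\tilde h\asymp N^{-1/5}$. Truncate it to $[0,1]$, and give it arbitrary values in $[0,1]$ outside $[0,M]$. Given the data, draw independent $\Delta_i^*\sim\text{Bernoulli}(q(T_i))$. Let $Z_N^*$ be $Z_N$ computed from the pairs $(T_i,\Delta_i^*)$, with the same $h$ and $\lambda_N$.

The next result contains [G, Theorem 4.1]. It also covers $h\asymp N^{-1/5}$ with $g_1\ne g_2$, a case that [G] simulates without a supporting theorem.

**Theorem 3.** *Assume (A1)–(A3). Almost surely, the conditional law of $Z_N^*$ given the data converges to $N(0,1)$.*

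*Proof.* Put $\varepsilon=N^{-1/5}\sqrt{\log N}$. By (A3), $h\sqrt{\log N}=O(\varepsilon)$ and $\varepsilon=o(\sqrt h)$.

Fix data with distinct $T_i$ for which $\Omega_N$ occurs for all large $N$. The event $\Omega_N$ does not involve the bandwidth. So Step 1, applied with $\tilde h$ on an interval slightly larger than $I$, shows that near $I$ the function $q$ is Lipschitz and
$$
q=F+O(\varepsilon),\qquad q'=f+O(\varepsilon).
$$
Also, $q$ is nondecreasing on $[\tilde h,M-\tilde h]$, because the abscissa of the pilot diagram is nondecreasing there. The two end zones of length $\tilde h$ have mass $o(1)$ under both $\mathbb G_j$ and $\gamma_j$.

Apply Lemma 2, given the data, to $N^{-1}\sum_{S_j}\Delta_i^*\delta_{T_i}$. With probability tending to one, we may replace the weights $\Delta_i^*$ by $q(T_i)$ in (2) and (3), at costs $O(r)$ and $o(1)$ respectively. Next apply (2) to $\varphi(x)q(t+hx)$. For (3), integrate $q$ by parts on $[\tilde h,M-\tilde h]$ and use (1). It follows that the weighted versions of (2) and (3) hold for the bootstrap sample, with $q\gamma_j$ in place of $F\gamma_j$.

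The four steps now change as follows.

1. Estimate (4) becomes $p=F+O(\varepsilon)$ and $p'=f+o(1)$. The lower bound for $L(s)$ holds with $q$ in place of $F$, the end zones contributing $o(1)$.
2. The factor in (5) becomes $1+O(\varepsilon)$.
3. The error in (6) becomes $O(\varepsilon)$. Define $\varphi_t$ using $q$, so that $\varphi_t(x)=f(t)xK(x)+O(\varepsilon)$. Then (7) holds with $q$ in place of $F$ and with error $O(h\varepsilon+r)$. The error in (8) becomes $O(\varepsilon)$.
4. Step 4 used only that the errors in (5), (6) and (8) are $o(\sqrt h)$, so it is unchanged. ∎

## 4. Positivity of $f$ cannot be omitted

This section concerns only the hypotheses. It is not used in the proofs above.

**Proposition 4.** *Let $M=1$ and $[a,b]=[1/3,2/3]$, and let $g_1=g_2$ be uniform on $[0,1]$. Assume (A2), $m/N\to1/2$ and $h\asymp N^{-\alpha}$ with $1/5<\alpha<1/3$. There is a strictly increasing $C^2$ distribution function $F$ on $[0,1]$ for which the conclusion of Theorem 1 fails.*

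*Proof.* Choose a closed nowhere dense set $D\subset(a,b)$ with $|[a,b]\setminus D|<1/100$. Choose a $C^1$ density $f$ on $[0,1]$ whose zero set is $D$, with $F(a)=1/3$ and $F(b)=2/3$. Then $F$ is strictly increasing. Condition on the design as before, and work on $\Omega_N$.

Step 1, applied near $a$ and near $b$, shows that each diagram touches its minorant at $a$ and $b$. On $(a,b)$ we may therefore compute $\tilde F_j$ from the part of the diagram over $[a,b]$.

Let $t\in D$ and $d=h\log^2N$, and let $s\in[a,t]$ be the last point of contact up to $t$. By convexity, $\tilde F_j(t)$ is at most the slope of the diagram's chord over $J=[s,t+d]$. By (1), that slope is
$$
\frac{\int K(x)\,\mathbb H_j(J+hx)\,dx}{\int K(x)\,\mathbb G_j(J+hx)\,dx}\le F(t+d+h)+O\Big(\sqrt{\frac{\log N}{Nd}}\Big)=F(t)+o\big((Nh)^{-1/2}\big).
$$
The last step uses $f(t)=0$ and $d^2\sqrt{Nh}\to0$. With the symmetric lower bound, we get $\sup_D|\tilde F_j-F|=o((Nh)^{-1/2})$.

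Put $\ell_j(z)=v_j\log z+(u_j-v_j)\log(1-z)$. The slope $\tilde F_0$ maximizes $\int_a^b\ell_0$ among nondecreasing functions with values in $[0,1]$, by [GJW, Theorem 3.1]. Since $\ell_0=\ell_1+\ell_2$,
$$
V_N\le2\sum_{j=1}^2\int_a^b\{\ell_j(\tilde F_j)-\ell_j(F)\}.
$$
The function $\ell_j$ is concave, is maximal at $p_j$, and has derivative $u_j(p_j-F)/\{F(1-F)\}$ at $F$. Using $u_j\le1$ and $F(1-F)\ge2/9$, we obtain
$$
V_N\le9\sum_{j=1}^2\Big\{\int_{[a,b]\setminus D}(p_j-F)^2+o\big((Nh)^{-1/2}\big)\int_D|p_j-F|\Big\}.
$$
As in Step 3, $Nh\,E(p_j-F)^2=F(1-F)\rho(0)/\gamma_j+o(1)\le\rho(0)$. So on $\Omega_N$, $NhV_N$ is bounded above by a nonnegative variable of mean at most $0.18\,\rho(0)+o(1)$. By Markov's inequality, $NhV_N$ cannot converge in probability to $(b-a)\rho(0)=\rho(0)/3$, as the conclusion of Theorem 1 would require. ∎
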